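\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\vf}{\mathfrak v}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathbf V}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\begin{center}
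{\bf\LARGE Rigidity of periplectic flag supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the supermanifolds of flags in $\C^{n|n}$ that are isotropic for a non-degenerate odd bilinear form. Let $n\ge16$, and let the even and odd dimensions of the largest subspace be at most $n-8$. We prove that every such supermanifold is rigid, with exactly one exception: for flags of type $(1|0,1|1)$ the 1st cohomology of the tangent sheaf is the periplectic Lie superalgebra. We also prove rigidity, for all $n$, when the smallest subspace has dimension at least $4|4$.
\end{abstract}

\section{Introduction}

By Bott's theorem \cite{B}, the tangent sheaf of a flag manifold has no 1st cohomology, so the complex structure cannot be deformed. Manin \cite{M} introduced four series of flag supermanifolds, and for them the answer depends on the series and on the flag type. We call a compact supermanifold $\M$ with tangent sheaf $\T$ {\it rigid} if $H^1(\M,\T)=0$. All its small deformations are then trivial, see \cite{Va}.

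For the series $\mathfrak{gl}_{m|n}$, rigidity was proved by Onishchik \cite{O1} for most super-grassmannians and by Vishnyakova \cite{V3} for most flags of generic type. The $\Pi$-symmetric super-grassmannians are in general not rigid \cite{O2}. For the periplectic series, rigidity is known for super-grassmannians of maximal type, under restrictions on the type, see \cite{OS} and \cite[Theorem 6.9]{O2}. Vector fields on periplectic flags of maximal type were computed in \cite{V2}, and the cohomology of the structure sheaf of periplectic super-grassmannians in \cite{SS}. To our knowledge the rigidity problem has remained open for non-maximal types and for flags of length greater than one. We prove the following.

\begin{theorem}\label{main}
Let $\M$ be the supermanifold of isotropic flags $U_1\subset\dots\subset U_r\subset\C^{n|n}$, where $\dim U_s=a_s|b_s$. Assume one of the conditions
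$$
{\rm (A)}\quad n\ge16,\ \ a_r\le n-8,\ \ b_r\le n-8;\qquad\qquad {\rm (B)}\quad a_1\ge4,\ \ b_1\ge4 .
$$
Then $\M$ is rigid unless its type is $(1|0,1|1)$. For this type $H^1(\M,\T)\simeq\pe(n)$, and $\M$ has non-trivial deformations.
\end{theorem}

Condition (A) does not restrict the length of the flag or its steps, which may be purely even or purely odd. It holds whenever $a_r,b_r\ge8$. We do not classify the types outside (A) and (B). Some restriction is necessary, see Proposition \ref{thin}.

As in \cite{O1}, we pass to the retract and apply the Borel--Weil--Bott Theorem, but we do not compute the cohomology of the retract. A Koszul complex shows that only very small $\mathrm{GL}_n$-modules occur in it, and the action of $\pe(n)$ excludes these for most types. The other types are treated by means of the superbundle over a super-grassmannian, a technique used in \cite{V3}.

\section{Main definitions}

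\subsection{The periplectic Lie superalgebra}

Let $V=\C^n$, $n\ge3$, with basis $e_1,\dots,e_n$. Put $\V=V\oplus V^*$, where $V$ is even and $V^*$ is odd. The pairing defines an odd supersymmetric form $\omega$ on $\V$. Its stabilizer $G$ has the underlying group $G_0=\mathrm{GL}(V)$ and the Lie superalgebra
$$
\g=\pe(n)=\g_{-1}\oplus\g_0\oplus\g_1=\textstyle\bigwedge^2V^*\oplus\mathfrak{gl}(V)\oplus S^2V,\qquad \g_{\bar1}=\g_{-1}\oplus\g_1 .
$$
Symmetric and exterior powers of superspaces and of sheaves on supermanifolds are taken in the super sense. Those of $V$, of $\g_{\bar1}$ and of bundles on ordinary manifolds are the usual ones. The map $\xi\mapsto\omega(\xi\,\cdot,\cdot)$ identifies $\mathfrak{gl}(\V)$ with $\Pi(\V^*\otimes\V^*)$ and $\g$ with $\Pi\bigwedge^2\V^*$.

We write weights as $\mu=\sum\mu_i\e_i$ and call $|\mu|=\sum|\mu_i|$ the {\it size} of $\mu$. For $\nu_1\le\dots\le\nu_n$ let $V(\nu)$ be the irreducible $G_0$-module with lowest weight $\nu$. All its weights have size at most $|\nu|$. The non-decreasing weights of size $2$ are the {\it negative} ones $-2\e_1$, $-\e_1-\e_2$, the {\it adjoint} one $\e_n-\e_1$, and the {\it positive} ones $\e_{n-1}+\e_n$, $2\e_n$. We use the same names for the modules $V(\nu)$.

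\begin{lemma}\label{three}
Let $H$ be a finite-dimensional $G$-module whose weights have size $0$ or $2$. If $G_0$ acts non-trivially, then $H$ has a negative, an adjoint and a positive $G_0$-constituent.
\end{lemma}

\pf For $i\ne j$ the bracket of root vectors of weights $\pm(\e_i+\e_j)$ is a non-zero multiple of $E_{ii}-E_{jj}$. Hence, if $\mu$ is a weight of $H$ with $\mu_i\ne\mu_j$, one of $\mu\pm(\e_i+\e_j)$ is a weight too.

A non-trivial constituent has one of the weights $\pm(\e_1+\e_2)$, $\e_1-\e_2$. Since size $4$ is excluded, from $\pm(\e_1+\e_2)$ we get $\pm(\e_1-\e_3)$. From $\e_1-\e_2$ we get both $\e_1+\e_3$ and $-\e_2-\e_3$. $\Box$

\subsection{Supermanifold of isotropic flags}

A {\it type} is a sequence $(a_1|b_1,\dots,a_r|b_r)$ of non-negative integers in which $a_s$ and $b_s$ are non-decreasing and $0<a_1+b_1<\dots<a_r+b_r\le n$. The supermanifold of isotropic flags of this type is $\M=G/P$, where $P$ is the stabilizer of the subspaces
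$$
U_s=\langle e_1,\dots,e_{a_s}\rangle\oplus\langle e^*_{n-b_s+1},\dots,e^*_n\rangle .
$$
Let $h=\operatorname{diag}(h_1,\dots,h_n)\in\g_0$, where
$$
h_i=\#\{s\mid i\le a_s\}-\#\{s\mid i>n-b_s\}.
$$
Then $r\ge h_1\ge\dots\ge h_n\ge-r$. The Lie superalgebra $\p$ of $P$ is the sum of the weight spaces $\g_\beta$ with $\beta(h)\ge0$. The underlying space $\M_0=G_0/P_0$ is a flag manifold.

For all types considered below $h$ is not scalar. A non-zero ideal of $\g$ contains $\mathfrak{sl}(V)$, so $\g$ embeds in $\vf=H^0(\M,\T)$.

\begin{definition}
We call $\M$ {\rm good} if $H^0(\M,\OO)=\C$, $H^1(\M,\OO)=0$, $\vf=\g$ and $H^1(\M,\T)=0$.
\end{definition}

\subsection{Homogeneous sheaves and the retract}

A finite-dimensional $P$-module $N$ defines homogeneous locally free sheaves $\LL(N)$ on $\M$ and $\LL_0(N)$ on $\M_0$. For example, $\OO=\LL(\C)$ and $\T=\LL(\g/\p)$. The retract of $\M$ has the structure sheaf $\bigwedge\E$, where
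$$
\E=\LL_0((\g_{\bar1}/\p_{\bar1})^*)\subset\g_{\bar1}^*\otimes\OO_{\M_0},
$$
see \cite{V1}. The powers of the ideal generated by odd functions filter $\LL(N)$ with quotients $\bigwedge^k\E\otimes\LL_0(N)$. Hence every $G_0$-constituent of the $G$-module $H^q(\M,\LL(N))$ occurs in one of the modules
$$
H^q_k(N):=H^q(\M_0,\textstyle\bigwedge^k\E\otimes\LL_0(N)).
$$

We call the weights of $\E$ {\it edges}. They are
$$
\e_i+\e_j\quad(i<j,\ h_i+h_j>0),\qquad\quad -\e_i-\e_j\quad(i\le j,\ h_i+h_j<0).
$$
Throughout, $\sigma$ denotes a sum of edges. The weights of $\bigwedge^k\E\otimes\LL_0(N)$ have the form $\sigma+\beta$, where $\beta$ is a weight of $N$. All of them will have even size.

\begin{lemma}\label{block}
We have $\sigma_i\ge0$ for $i\le a_1$. Let $\mu=\sigma+\beta$, where $\beta$ is a weight of $\p$, and let $\mu_i<0$ for some $i\le a_1$. Then this $i$ is unique and $\mu_i=-1$. Moreover, either $\beta=\e_l-\e_i$ with $l\le a_1$, $l\ne i$, or $\beta=-\e_i-\e_l$ with $l>n-b_1$.
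\end{lemma}

\pf For $i\le a_1$ we have $h_i=r$. So no edge contains $-\e_i$, and $\beta(h)\ge0$ leaves only the two stated forms of $\beta$ with $\beta_i<0$. $\Box$

The {\it reflection} $\mu_i\mapsto-\mu_{n+1-i}$, $h_i\mapsto-h_{n+1-i}$ interchanges $a_s$ and $b_s$. Our weight arguments use only two facts. An edge has the form $\gamma=\pm(\e_i+\e_j)$ with $\gamma(h)>0$, and a weight of $\p$ has the form $\beta=\pm\e_i\pm\e_j$ with $\beta(h)\ge0$; here $i=j$ may be allowed. Therefore these arguments remain valid after reflection.

\section{Some results about homogeneous bundles}

For a weight $\mu$ put $\pi(i)=i+\mu_i$. If $\pi$ is injective, the {\it index} of $\mu$ is the number of inversions of $\pi$. In this case define $\nu=\nu(\mu)$ by requiring that $(i+\nu_i)$ be the increasing rearrangement of $(\pi(i))$. The index and the map $\mu\mapsto\nu(\mu)$ are compatible with the reflection.

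\begin{theorem}[Borel--Weil--Bott, \cite{B}]\label{bwb}
Let $N$ be an irreducible $P_0$-module with lowest weight $\mu$. If $\pi$ is not injective, $\LL_0(N)$ has no cohomology. Otherwise its only cohomology is $V(\nu(\mu))$, in degree equal to the index of $\mu$. Consequently, for any $N$, a constituent of $H^q(\M_0,\LL_0(N))$ has the form $V(\nu(\mu))$ for a weight $\mu$ of $N$ of index $q$.
\end{theorem}

A weight $\mu$ of index $q$ is obtained from $\nu$ by $q$ exchanges of adjacent values of $\pi$. An exchange at the {\it place} $l$, that is, of the $l$-th and $(l+1)$-st values, adds a positive multiple of $\alpha_l=\e_l-\e_{l+1}$. Thus
\begin{equation}\label{c}
\mu=\nu+\sum_lc_l\alpha_l,\qquad c_l=\sum_{i\le l}(\mu_i-\nu_i)\ge0,
\end{equation}
and $c_l>0$ exactly at the places used. If $q=1$, or if $q=2$ and the two places are not adjacent, then at each place used
\begin{equation}\label{exch}
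\mu_l=\nu_{l+1}+1,\qquad\mu_{l+1}=\nu_l-1,\qquad c_l=1+\nu_{l+1}-\nu_l .
\end{equation}
In particular $|\nu|\le|\mu|$ for $q\le1$.

The next lemma is a standard device in the theory of syzygies \cite{W}. The relation between syzygies and $\bigwedge\E$ on flag supermanifolds is due to Sam and Snowden \cite{SS}.

\begin{lemma}\label{koszul}
Let $k\ge2$. Then $H^0_k(N)\subset\g_{\bar1}^*\otimes H^0_{k-1}(N)$, and each constituent of $H^1_k(N)$ occurs in $\g_{\bar1}^*\otimes H^1_{k-1}(N)$ or in $S^2\g_{\bar1}^*\otimes H^0_{k-2}(N)$.
\end{lemma}

\pf The Koszul complex of the subbundle $\E\subset\g_{\bar1}^*\otimes\OO_{\M_0}$ begins with the exact sequence
$$
0\to\textstyle\bigwedge^k\E\to\g_{\bar1}^*\otimes\bigwedge^{k-1}\E\to S^2\g_{\bar1}^*\otimes\bigwedge^{k-2}\E .
$$
So the cokernel of the first map embeds in the last term. Tensor with $\LL_0(N)$ and use the long exact sequence. $\Box$

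\begin{lemma}\label{functions}
If $G_0$ acts trivially on all $H^0_k(\C)$ and $H^1_k(\C)$, then $H^0(\M,\OO)=\C$ and $H^1(\M,\OO)=0$.
\end{lemma}

\pf Since $\sigma(h)>0$ for a non-empty sum of edges, $H^0_k(\C)=0$ for $k>0$. We have $H^1_0(\C)=0$. Also $H^1_1(\C)=0$, because the center of $G_0$ has no invariants in $\E$. The module $S^2\g_{\bar1}^*$ has no $G_0$-invariants, so Lemma \ref{koszul} gives $H^1_k(\C)=0$ for $k\ge2$ by induction. $\Box$

\section{Invariant cohomology classes with values in $\T$}

\begin{proposition}\label{invariant}
If $G_0$ acts trivially on $\vf/\g$, then $\vf=\g$. If in addition $G_0$ acts trivially on $H^1(\M,\T)$, then $H^1(\M,\T)=0$.
\end{proposition}

\pf {\bf Step 1. A spectral sequence.} Let $C^\bullet(\g,\T)$ be the Chevalley--Eilenberg complex of sheaves. We regard its sections as $\OO$-multilinear forms on $\OO\otimes\g$ and use the exact sequence
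\begin{equation}\label{iso}
0\to\LL(\p)\to\OO\otimes\g\to\T\to0 .
\end{equation}
Take the Hochschild--Serre filtration, by the number of arguments lying in $\LL(\p)$. The associated graded complex is $\bigoplus_j\Omega^j_{\M}\otimes\LL(C^\bullet(\p,\g/\p))$, and its differential is induced by that of $C^\bullet(\p,\g/\p)$.

The element $h\in\p$ has non-negative eigenvalues on $\p$ and negative ones on $\g/\p$. So it acts invertibly on $C^\bullet(\p,\g/\p)$, and this complex is exact by Cartan's formula. Hence $C^\bullet(\g,\T)$ is exact, and the spectral sequence with $E_2^{jq}=H^j(\g,H^q(\M,\T))$ converges to zero. In particular,
\begin{equation}\label{ss}
H^0(\g,\vf)=0,\qquad H^1(\M,\T)^{\g}\hookrightarrow H^2(\g,\vf).
\end{equation}

{\bf Step 2. $H^j(\g,\g)=0$ for $j\le2$.} By the Hochschild--Serre spectral sequence of the reductive subalgebra $\g_0$, see \cite{F}, it suffices to prove this for the relative complex $\Hom_{G_0}(S^j\g_{\bar1},\g)$. For $j=0,1,2$ its terms have dimensions $1,2,1$. They are spanned by the center of $\g_0$, by the two projections onto $\g_{\pm1}$, and by the bracket, respectively. The differential is non-zero on the center. It sends the identity of $\g_{\bar1}$ to a non-zero multiple of the bracket. This proves the claim. (The last cancellation is a form of Onishchik's argument with the grading operator \cite{O1}.)

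{\bf Step 3.} If $G_0$ acts trivially on a $G$-module, so does $\g$, since $\g_{\pm1}$ have no zero weight. The exact sequence $H^0(\g,\vf)\to\vf/\g\to H^1(\g,\g)$ now gives $\vf=\g$. The second assertion follows from (\ref{ss}) and Step 2. $\Box$

If $H^0(\M,\OO)=\C$ and $H^1(\M,\OO)=0$, Sequence (\ref{iso}) gives
\begin{equation}\label{top}
\vf/\g\simeq H^1(\M,\LL(\p)),\qquad H^1(\M,\T)\subset H^2(\M,\LL(\p)).
\end{equation}

\begin{theorem}\label{caseB}
Assuming {\rm (B)}, the supermanifold $\M$ is good.
\end{theorem}

\pf Let $\mu=\sigma+\beta$ have index at most $2$, where $\beta$ is a weight of $\p$ (possibly zero). We show that $\nu=\nu(\mu)$ is zero.

Suppose that $\nu_1<0$. The least value of $\pi$ is taken at some $t\le3$, and $\mu_t=\nu_1+1-t$. By Lemma \ref{block} we have $t=1$ and $\nu_1=-1$, and $\beta$ has no positive entry in the last $b_1$ positions. The reflected argument therefore gives $\nu_n\le0$.

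Since $|\nu|$ is even, $\nu_2=-1$. So $\pi(t')=1$ for some $2\le t'\le4$, and $\mu_{t'}<0$. This contradicts the uniqueness in Lemma \ref{block}. Thus $\nu_1\ge0$, and by reflection $\nu_n\le0$.

Now apply Lemma \ref{functions}, Formula (\ref{top}) and Proposition \ref{invariant}. $\Box$

\section{Weights of the 0th and 1st cohomology groups}

In this section we assume that there is an integer $m$ with
\begin{equation}\label{range}
a_r\le m\le n-b_r,\qquad 6\le m\le n-6 .
\end{equation}
Put $\varphi(\mu)=\sum_{i\le m}\mu_i-\sum_{i>m}\mu_i$. We have $h_i\ge0$ for $i\le m$ and $h_i\le0$ for $i>m$. Hence $\varphi\ge0$ on all edges.

\subsection{A bound for the size}

\begin{lemma}\label{gap}
Let $d\in\{0,1\}$, and let $\mu=\sigma+\beta$ have index at most $1$, where $|\beta|$ is even and $|\beta|\le2d$. If $\nu=\nu(\mu)$ has size at most $6$, then $|\nu|\le2d$.
\end{lemma}

\pf By (\ref{range}) we have $\nu_m\le0\le\nu_{m+1}$. Hence
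$$
-2d\le\varphi(\mu)=-|\nu|+2c_m .
$$
Suppose that $|\nu|\ge2d+2$. Then $c_m>0$, so (\ref{exch}) holds with $l=m$, and $\mu_m>0>\mu_{m+1}$.

If $\nu_m=\nu_{m+1}=0$, then $c_m=1$. Otherwise $|\nu|=6$ and $c_m=2$, again by (\ref{range}). In both cases $\varphi(\mu)\le-2d$. It follows that $\varphi(\beta)=-2d$ and that $\varphi$ vanishes on every edge in $\sigma$. The first equality gives $\beta_m\le0\le\beta_{m+1}$, so $\sigma_m>0>\sigma_{m+1}$.

Thus $\sigma$ contains an edge $\e_m+\e_j$ with $j>m$ and an edge $-\e_i-\e_{m+1}$ with $i\le m$. We get the contradiction
$$
0<h_m+h_j\le h_m+h_{m+1}\le h_i+h_{m+1}<0.\qquad\Box
$$

\begin{proposition}\label{small}
We have $H^0(\M,\OO)=\C$ and $H^1(\M,\OO)=0$. All weights of $\vf$ and of $H^1(\M,\T)$ have size $0$ or $2$.
\end{proposition}

\pf Take $N=\C$, $d=0$, or $N=\g/\p$, $d=1$. We prove by induction on $k$ that each constituent $V(\nu)$ of $H^0_k(N)$ or $H^1_k(N)$ satisfies $|\nu|\le2d$. By Theorem \ref{bwb} and Lemma \ref{gap} it suffices to know that $|\nu|\le6$. For $k\le1$ we have $|\nu|\le|\mu|\le4$. For $k\ge2$ the bound follows from Lemma \ref{koszul} and the induction hypothesis. It remains to apply Lemma \ref{functions}. $\Box$

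\begin{corollary}\label{crit}
\begin{enumerate}
\item If $\vf/\g$ has no adjoint constituent, then $\vf=\g$. If $H^1(\M,\T)$ has none either, then $\M$ is good.
\item If $\M$ is not good, there is a weight $\mu=\sigma+\beta$ of index at most $2$, where $\beta$ is a weight of $\p$, such that $\nu(\mu)$ is negative. There is also such a weight with $\nu(\mu)$ positive.
\end{enumerate}
\end{corollary}

\pf Combine Proposition \ref{small}, Lemma \ref{three} and Proposition \ref{invariant}. For the second statement use also (\ref{top}) and Theorem \ref{bwb}. $\Box$

\subsection{Restrictions on the flag type}

\begin{proposition}\label{special}
Assume that $\M$ is not good. If $a_1>0$, then $a_1\le2$ and $h_3=h_m$. If $b_1>0$, then $b_1\le2$ and $h_{n-2}=h_{m+1}$.
\end{proposition}

\pf By reflection it suffices to treat the case $a_1>0$. Take $\mu=\sigma+\beta$ from Corollary \ref{crit} with negative $\nu$. At most two places have $c_l>0$. Let the least value of $\pi$ be taken at $t$. Then $t\le3$ and $\mu_t=\nu_1+1-t$.

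{\bf Step 1. $a_1\le2$.} We distinguish three cases.

(i) Let $t\ge2$. Then $c_1>0$ and $\mu_t\le-2$. By Lemma \ref{block}, $a_1<t\le3$.

Now let $t=1$. By Lemma \ref{block} we have $\nu=-\e_1-\e_2$, $\beta_1=-1$ and $\varphi(\beta)=0$. So $-2+2c_m=\varphi(\mu)\ge0$, and $c_m>0$. Only one more exchange is available, hence $\pi(t')=1$ with $t'=3$ or $t'=2$.

(ii) Let $t=1$, $t'=3$. Then $c_2>0$ and $\mu_3=-2$, so $a_1\le2$.

(iii) Let $t=1$, $t'=2$. Then $\mu_1=\mu_2=-1$. By Lemma \ref{block}, $a_1=1$ and $\beta=-\e_1-\e_l$ with $l>n-b_1$. In particular $b_1>0$. Since $\sigma_i\le0$ for $i>n-b_1$, we get $\sum_{i>n-b_1}\mu_i<0$, that is, $c_{n-b_1}>0$.

This proves $a_1\le2$. By reflection we always have $b_1\le2$ as well.

{\bf Step 2. $h_3=h_m$.} Suppose that $h_3>h_m$, and put
$$
i=\#\{l\mid h_l\ge h_3\},\qquad j=\#\{l\mid h_l>-h_3\}.
$$
Then $3\le i<m\le j$. Consider $\psi(\mu)=\sum_{l\le i}\mu_l-\sum_{l>j}\mu_l$. It equals $\sum\mu_lf(h_l)$ for an odd non-decreasing function $f$. Therefore $\psi\ge0$ on edges and on weights of $\p$. By (\ref{c}), with $c_n=0$, we obtain
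$$
0\le\psi(\mu)=-2+c_i+c_j .
$$
In cases (i) and (ii), Formula (\ref{exch}) gives $\sum_{l\ge3}c_l\le1$. In case (iii) the places used are $m$ and $n-b_1\ge m+4$, so $c_i=0$ and $c_j\le1$. In all cases we get a contradiction. $\Box$

\section{The superbundle over a super-grassmannian}

Put $a|b=a_1|b_1$ and $n'=n-a-b$. In this section we assume that
\begin{equation}\label{ab}
a\le2,\qquad b\le2,\qquad n'\ge12 .
\end{equation}
Let $\Z$ be the super-grassmannian of type $a|b$. The stabilizer of $U_1$ acts on $U_1^\perp/U_1$, and its Lie superalgebra maps onto $\g'=\pe(n')$. Let $\mathfrak k$ be the kernel. In this section $\LL(\cdot)$ denotes homogeneous sheaves on $\Z$. We put $\A=\LL(\g/\mathfrak k)$, so that
\begin{equation}\label{atiyah}
0\to\LL(\g')\to\A\to\T_{\Z}\to0 .
\end{equation}

For $r>1$ the projection $p:\M\to\Z$ is a superbundle. Its fiber $\F$ is a supermanifold of isotropic flags in $U_1^\perp/U_1$. As in \cite{V3}, we use the K\"unneth formula over trivializing charts. It gives $R^qp_*\OO=\LL(H^q(\F,\OO))$ and $R^qp_*\T^v=\LL(H^q(\F,\T_\F))$, where $\T^v$ is the sheaf of vertical vector fields.

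Suppose that $H^0(\F,\OO)=\C$ and $H^1(\F,\OO)=0$. The action of $\g$ shows that $p_*\T\to\T_\Z$ is surjective. Hence
\begin{equation}\label{push}
0\to\LL(\vf(\F))\to p_*\T\to\T_\Z\to0,\qquad R^1p_*\T=\LL(H^1(\F,\T_\F)),
\end{equation}
where $\vf(\F)=H^0(\F,\T_\F)$. If $\vf(\F)=\g'$, the natural map $\A\to p_*\T$ is an isomorphism.

\subsection{Comparison of fibers}

\begin{proposition}\label{compare}
We have $H^0(\Z,\A)=\g$ and $H^1(\Z,\A)=0$. Consequently, if $\M$ satisfies (\ref{range}) and $\F$ is good, then $\M$ is good.
\end{proposition}

\pf If $\F$ is good, the Leray spectral sequence gives $H^q(\M,\T)=H^q(\Z,\A)$ for $q\le1$. The right-hand side does not depend on $\F$, so we may compute it from one convenient example.

Take the type $(a|b,\ a+3|b+3)$ and $m=a+6$. Its fiber is the super-grassmannian of type $3|3$ in $\C^{n'|n'}$, which is good by Proposition \ref{special}. The total space is good by the same proposition, since $h_3>h_m=0=h_{m+1}>h_{n-2}$. This proves the first assertion. The second follows from it and Proposition \ref{small}. $\Box$

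\subsection{Flags of small dimension}

\begin{lemma}\label{adjoint}
Let $N$ be a $\mathrm{Pe}(n')$-module whose weights have size $0$ or $2$, where $\mathrm{Pe}(n')$ is the periplectic supergroup of $U_1^\perp/U_1$. Suppose that $H^q(\Z,\LL(N))$ has an adjoint constituent and $q\le2$. Then one of the following holds:
\begin{enumerate}
\item $a|b=1|0$, $q=1$, and $-2\e_2$ is a weight of $N$;
\item $a|b=0|1$, $q=1$, and $2\e_{n-1}$ is a weight of $N$;
\item $a|b=1|1$ and $q=2$.
\end{enumerate}
\end{lemma}

\pf Take $\mu=\sigma+\beta$ of index $q$ with $\nu(\mu)=\e_n-\e_1$. The weight $\beta$ of $N$ is supported on the positions $a<i\le n-b$. Let $\pi(t)=0$ and $\pi(n+1-t')=n+1$. Then
$$
\mu_t=-t,\qquad\mu_{n+1-t'}=t',\qquad(t-1)+(t'-1)\le q .
$$
Since $\mu_i\ge0$ for $i\le a$ and $\mu_i\le0$ for $i>n-b$, we have $t>a$ and $t'>b$. If $a,b\ge1$, this gives the third case.

If $b=0$, all entries of $\sigma$ are non-negative, so the negative entries of $\mu$ sum to at least $-2$. Hence $t=2$, $a=1$ and $\beta=-2\e_2$. A second exchange would produce another negative entry, so $q=1$. The case $a=0$ follows by reflection. $\Box$

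Every subspace of dimension $0|1$ is isotropic, so the super-grassmannian of type $0|1$ is $\mathbb P^{n-1|n}$. On it $H^q(\OO(j))=0$ for $0<q<n-1$. For $n\ge4$ the Euler sequence therefore gives
\begin{equation}\label{proj}
H^0(\mathbb P^{n-1|n},\T)=\mathfrak{pgl}_{n|n},\qquad H^1(\mathbb P^{n-1|n},\T)=0 .
\end{equation}

\begin{proposition}\label{low}
Assume that $a_r,b_r\le2$ and $n-a_r-b_r\ge12$.
\begin{enumerate}
\item If $r=1$ and $a|b\ne0|1$, then $\M$ is good.
\item If $r=2$ and $\F$ has type $0|1$, then $\vf=\g$, and $\M$ is good unless $a|b=1|0$.
\item If $r=3$ and $\F$ has type $(1|0,1|1)$, then $\M$ is good.
\end{enumerate}
\end{proposition}

\pf Both $\M$ and $\F$ satisfy (\ref{range}). We use the first part of Corollary \ref{crit}.

{\bf 1.} By (\ref{atiyah}) and Proposition \ref{compare},
\begin{equation}\label{grass}
\vf/\g\simeq H^1(\Z,\LL(\g')),\qquad H^1(\Z,\T)\subset H^2(\Z,\LL(\g')).
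\end{equation}
Since $-2\e_2$ is not a weight of $\g'$, Lemma \ref{adjoint} excludes all adjoint constituents, except possibly in $H^1(\Z,\T)$ for $a|b=1|1$.

For this type the edges are $\e_1+\e_j$ and $-\e_j-\e_n$, where $1<j<n$, and $-2\e_n$. Let $\mu=\sigma+\beta$ have index $1$, where $\beta$ is a weight of $\g/\p$, and let $\nu(\mu)=\e_n-\e_1$. Let $l$ be the place of the exchange.
\begin{itemize}
\item If $1<l<n-1$, then $\mu_1=-1$ and $\mu_n=1$. This forces $\beta=\e_n-\e_1$ and $\sigma_1=\sigma_n=0$. So $\sigma=0$, and $\mu$ has index $0$, a contradiction.
\item If $l=1$, then $\mu_2-\mu_n=-3$. This is impossible, since $\sigma_2-\sigma_n\ge0$ and $|\beta|=2$.
\item If $l=n-1$, then $\mu_1-\mu_{n-1}=-3$, which is impossible in the same way.
\end{itemize}

{\bf 2.} By (\ref{push}) and (\ref{proj}) we have $R^1p_*\T=0$ and
$$
0\to\A\to p_*\T\to\LL(N)\to0,\qquad N=\mathfrak{pgl}_{n'|n'}/\g' .
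$$
Hence $\vf/\g\subset H^0(\Z,\LL(N))$ and $H^1(\M,\T)\subset H^1(\Z,\LL(N))$. The module $N$ has no weight $2\e_j$. Apply Lemma \ref{adjoint}.

{\bf 3.} By part 2, $\vf(\F)=\g'$, so $p_*\T=\A$. The Leray spectral sequence gives $\vf=\g$ and $H^1(\M,\T)\subset H^0(\Z,\LL(N))$, where $N=H^1(\F,\T_\F)$. The weights of $N$ have size $0$ or $2$ by Proposition \ref{small}. Apply Lemma \ref{adjoint} with $q=0$. $\Box$

\subsection{1st cohomology group for the type $(1|0,1|1)$}

\begin{theorem}\label{exception}
Let $\M$ have type $(1|0,1|1)$ and $n\ge14$. Then $H^1(\M,\T)\simeq\g$ as $\g$-modules.
\end{theorem}

\pf The base $\Z$ has type $1|0$ and is good by Proposition \ref{low}. Let $\OO(-1)$ be its tautological sheaf, and put $\Q=\OO(-1)^\perp/\OO(-1)$.

{\bf Step 1. Line bundles.} On $\Z_0=\mathbb P^{n-1}$ the bundle $\bigwedge^k\E(j)$ is irreducible with lowest weight $(k-j,0,\dots,0,1,\dots,1)$, where the last $k$ entries are equal to $1$. Let $-2\le j\le1$. By Theorem \ref{bwb} this bundle has sections only for $k\le j$. Its higher cohomology can lie only in the degrees $(n-j)/2-1$ and $n-1$. Hence
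\begin{equation}\label{line}
H^q(\Z,\OO(j))=0\quad(1\le q\le3),\qquad H^0(\Z,\OO(1))=\V^* .
\end{equation}

{\bf Step 2. Reduction to $S^2\Q^*$.} All vector fields on $\Z$ lift to $\M$, and $H^1(\Z,\T_\Z)=0$. So (\ref{push}), (\ref{proj}) and (\ref{line}) give
$$
H^1(\M,\T)\simeq H^1(\Z,\mathcal End\,\Q/\OO)\simeq H^1(\Z,\mathcal End\,\Q).
$$
We have $\mathcal End\,\Q=\LL(\g')\oplus\Pi S^2\Q^*$. The first summand has no 1st cohomology by (\ref{grass}).

{\bf Step 3.} The sheaf $\Q^*$ is the only cohomology of the complex $\Pi\OO(-1)\to\V^*\otimes\OO\to\OO(1)$. Hence $S^2\Q^*$ is the only cohomology of its symmetric square
$$
\OO(-2)\to\Pi\V^*\otimes\OO(-1)\to(S^2\V^*\oplus\Pi\C)\otimes\OO\to\V^*\otimes\OO(1),
$$
placed in degrees $-2,\dots,1$. By (\ref{line}), $H^1(\Z,S^2\Q^*)$ is the cokernel of the map
$$
S^2\V^*\oplus\Pi\C\to\V^*\otimes\V^* .
$$
This map embeds the first summand in the natural way and sends the second to $\C\omega\subset S^2\V^*$. Thus $H^1(\M,\T)\simeq\Pi\bigwedge^2\V^*\simeq\g$. $\Box$

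The even classes come from actual deformations. Let $\eta\in\bigwedge^2\V^*$ be a non-zero odd form. For small $t$ consider the flags $U_1\subset U_2$ of type $(1|0,1|1)$ in $\V$ that satisfy
$$
\omega(U_1,U_1)=0,\qquad(\omega+t\eta)(U_1,U_2)=0 .
$$
Since $\eta(U_1,U_1)=0$, they form a family of projective superbundles over $\Z$. It is obtained by adding $t\eta$ to one differential of the complex defining $\Q$. By Step 3 its Kodaira--Spencer class is a non-zero multiple of $\eta$.

\section{Rigidity of $\M$}

\noindent{\it Proof of Theorem \ref{main}.} Case (B) is Theorem \ref{caseB}. Assume (A), and put $m=\max(8,a_r)$. Then $8\le m\le n-8$ and $a_r\le m\le n-b_r$.

Put $U_0=0$ and $a_0=b_0=0$. For $0\le s<r$ let $\F_s$ be the supermanifold of isotropic flags $U_{s+1}/U_s\subset\dots\subset U_r/U_s$ in $U_s^\perp/U_s$. Thus $\F_0=\M$. The vector $h$ of $\F_s$ is obtained from that of $\M$ by deleting the first $a_s$ and the last $b_s$ entries. If $a_s,b_s\le2$, then $\F_s$ satisfies (\ref{range}) with $m-a_s$ in place of $m$.

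Suppose that $\M$ is not good. We show by induction that no $\F_s$ is good and that $a_r,b_r\le2$. Let $\F_0,\dots,\F_s$ be not good, and let $a_s,b_s\le2$.

Suppose that $a_{s+1}>2$. Let $u\le s$ be the least index with $a_{u+1}>0$. Proposition \ref{special} for $\F_u$ gives $h_3=h_m$. Since $a_s<3\le a_{s+1}$, this means $a_{s+1}\ge m\ge8$. Then the first subspace of $\F_s$ has even dimension at least $6$, contrary to Proposition \ref{special} for $\F_s$. Hence $a_{s+1}\le2$, and in the same way $b_{s+1}\le2$.

If $s+1<r$, then $\F_s$ satisfies (\ref{ab}), and its fiber is $\F_{s+1}$. By Proposition \ref{compare}, $\F_{s+1}$ is not good. This completes the induction.

Now Proposition \ref{low} applies to all $\F_s$. It shows that $\F_{r-1}$ has type $0|1$. If $r\ge2$, it shows that $\F_{r-2}$ has type $(1|0,1|1)$. If $r\ge3$, it shows that $\F_{r-3}$ is good, which is a contradiction.

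So $\M$ has type $0|1$ or $(1|0,1|1)$. In the first case it is rigid by (\ref{proj}). The second case is Theorem \ref{exception} and the family constructed after it. $\Box$

Finally we show that the bound on $a_r$ in (A) cannot be dropped.

\begin{proposition}\label{thin}
For $n\ge6$ the super-grassmannian of type $n-2|0$ is not rigid.
\end{proposition}

\pf Here $\E\subset W\otimes\OO_{\M_0}$, where $W=\bigwedge^2V$, and the quotient is the Pl\"ucker line bundle. The center of $G_0$ acts on $\E$ by a single character, so it splits $\T$ into eigensheaves. One of them, $\T_1$, fits into the exact sequence
$$
0\to\textstyle\bigwedge^2\E\otimes\E^*\to\T_1\to\E\otimes\Theta\to0,
$$
where $\Theta$ is the tangent sheaf of $\M_0$. The Koszul complex gives
$$
0\to\textstyle\bigwedge^2\E\to W\otimes\E\to\mathcal I\to0,
$$
where $\mathcal I\subset S^2W\otimes\OO_{\M_0}$ contains the Pl\"ucker quadrics $\bigwedge^4V$. Hence $H^0(\mathcal I\otimes\E^*)$ contains $\bigwedge^4V\otimes W^*$, which has a constituent $V(\nu)$ with $|\nu|=6$.

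The weights of $H^0(\E\otimes\E^*)$ have size at most $2$, because $\e_{n-1}+\e_n$ is not an edge. Those of $H^0(\E\otimes\Theta)$ have size at most $4$. Therefore $V(\nu)$ embeds in $H^1(\bigwedge^2\E\otimes\E^*)$, and then in $H^1(\T_1)$. $\Box$

\end{document}
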